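\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ques}{Question}

\newcommand{\LO}{\mathrm{LO}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\PSL}{\mathrm{PSL}_{2}(\R)}

\title{Dehornoy-like and isolated left orderings on simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct simple groups with Dehornoy-like orderings and isolated left orderings. Every non-trivial finitely generated left-ordered group is the largest proper convex subgroup of a simple group obtained by adding one generator, and both Dehornoy-like orderings and finitely generated positive cones extend to this group. In particular, there are continuum many simple groups with a positive cone generated by two elements. They can be chosen to have only one action on the line, up to semiconjugacy and orientation.
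\end{abstract}
\maketitle

\section{Introduction}

A total ordering $<$ of a group $G$ is a {\it left ordering} if it is invariant under left multiplication. It is determined by its {\it positive cone} $P=\{g \mid g>1\}$, and the positive cones are exactly the subsemigroups $P$ with $G=P\sqcup\{1\}\sqcup P^{-1}$. The left orderings form a compact subspace $\LO(G)$ of $2^{G}$, whose isolated points are called {\it isolated orderings}. An ordering is isolated whenever its positive cone is a finitely generated semigroup (see \cite{dnr}).

The basic examples come from the braid groups. Dehornoy \cite{d1} ordered $B_{n}$ by means of $\sigma$-positive words, and Dubrovina and Dubrovin \cite{dd} turned his ordering into one with a finitely generated positive cone. Following work of Navas \cite{n}, Ito \cite{i1} introduced {\it Dehornoy-like orderings} of arbitrary groups, related them to isolated orderings, and constructed both on the groups $G_{m,n}=\langle x,y\mid x^{m}=y^{n}\rangle$. He asked whether these are the only two-generator examples, and asked for examples with more generators.

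Many further isolated orderings are now known. They arise from triangular presentations \cite{d2}, from amalgamated free products \cite{i2,i3}, and from ping-pong actions on the circle \cite{mr,mmrt,ma,su}. Most of these constructions rely on a cofinal central element or a substitute for one. As far as we know, none of them gives a simple group. Even the existence of finitely generated simple left-orderable groups was settled only in \cite{hl}, with further examples in \cite{mt,ds}, and those groups are built from Thompson's groups.

In this paper we show that Dehornoy-like and isolated orderings exist on simple groups, and in abundance.

In Section 2 we describe how to pass from a group $C$ to a larger group $G=\langle C,a\rangle$ in the way one passes from $B_{n-1}$ to $B_{n}$. We call $G$ a {\it Dehornoy-like extension} of $C$, and we give a criterion for a finitely generated positive cone of $C$ to extend to one of $G$.

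In Section 3 we study actions of certain amalgamated free products on the line. The main tool, Lemma \ref{lem:chain}, imposes a new relation on such a product by enlarging the amalgamated subgroup, while keeping an action on the line.

In Section 4 we prove that {\it every non-trivial finitely generated left-ordered group has continuum many simple Dehornoy-like extensions, and its positive cone, if finitely generated, extends to a finitely generated positive cone} (Theorem \ref{thm:main}). Hence for every $n\geq 2$ there are simple groups with both a Dehornoy-like ordering on $n$ generators and an isolated ordering. For $n=2$ the positive cone is generated by two elements, and the group is an amalgamated product of two free groups of rank two. In Theorem \ref{thm:rigid} we arrange that the Dehornoy-like ordering determines every action of the group on the line.

The idea of making an amalgam of free groups simple by choosing an amalgamated subgroup of infinite rank is due to Camm \cite{c}. Perturbations like those in Lemma \ref{lem:generic} were used in \cite{r,abr} to show that certain groups have {\it no} isolated orderings. The new point is that Camm's relations, together with relations which make the positive cone finitely generated, can all be realized on the line.

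\section{Dehornoy-like extensions}

Let $\{s_{1},\ldots,s_{n}\}$ be an ordered generating set of a group. A non-empty word is {\it $\sigma$-positive} if the generator of lowest index in it occurs only with positive exponents. The set {\it defines a Dehornoy-like ordering} if the elements represented by $\sigma$-positive words form a positive cone \cite{i1}. We isolate one step of this definition.

\begin{defn}
Let $C$ be a subgroup of $G$, let $a\in G$, and let $\Sigma$ be the subsemigroup generated by the double coset $CaC$. We call $G$ a {\it Dehornoy-like extension} of $C$ by $a$ if
\[ G=\Sigma\sqcup C\sqcup\Sigma^{-1}. \]
\end{defn}

Note that $C\Sigma C=\Sigma$, and that $a$ may be replaced by any element of $CaC$.

\begin{prop}
\label{prop:ext}
Let $G$ be a Dehornoy-like extension of $C$ by $a$, and let $C_{+}$ be a positive cone of $C$.
\begin{enumerate}
\item $C_{+}\cup\Sigma$ is a positive cone of $G$, and $C$ is its largest proper convex subgroup.
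\item If $\{s_{1},\ldots,s_{n}\}$ defines a Dehornoy-like ordering of $C$, then $\{a,s_{1},\ldots,s_{n}\}$ defines a Dehornoy-like ordering of $G$.
\end{enumerate}
\end{prop}
\begin{proof}
It is immediate that $C_{+}\cup\Sigma$ is a positive cone, and so is (2). If $g\in\Sigma$ and $c\in C$, then $c^{-1}g\in\Sigma$, so $c<g$. Thus $C$ is convex. A convex subgroup not contained in $C$ contains $C$ and some $g=cag'$ with $c\in C$ and $g'\in\Sigma\cup C$. Either $g'\in C$ or $1<ca<g$. In both cases the subgroup contains $a$, so it is $G$.
\end{proof}

The hypothesis of the next proposition is a weak form of Property $F$ of \cite{i1}.

\begin{prop}
\label{prop:fg}
In the situation of Proposition \ref{prop:ext}, assume that $C_{+}$ is generated by a finite set $S$, and that
\[ x_{s}=a^{-1}s^{-1}a \quad\text{and}\quad y_{s}=as^{-1}a^{-1} \]
belong to $\Sigma$ for all $s\in S$. Then $C_{+}\cup\Sigma$ is finitely generated. If $S=\{b\}$, it is generated by $b$ and one element of $CaC$.
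\end{prop}
\begin{proof}
Write $x_{s}=x'_{s}ac_{s}$ with $x'_{s}\in\Sigma\cup C$ and $c_{s}\in C$. Let $Q\subset C_{+}\cup\Sigma$ be the semigroup generated by $S$, $a$ and the elements $x_{s}$, $y_{s}$, $x'_{s}a$, $x'_{s}y_{t}$ for $s,t\in S$. We show that $CaC\subset Q$.

A negative element of $C$ has the form $c=s_{1}^{-1}\cdots s_{k}^{-1}$ with $s_{i}\in S$, and then
\[ ac=y_{s_{1}}\cdots y_{s_{k}}a,\qquad ca=ax_{s_{1}}\cdots x_{s_{k}}. \]
The first formula gives $aC\subset Q$ and $x_{s}C=x'_{s}aC\subset Q$. The second then gives $CaC\subset Q$.

Now let $S=\{b\}$, and write
\[ x=x_{b}=b^{i_{0}}a\cdots ab^{i_{k}},\qquad y=y_{b}=b^{j_{0}}a\cdots ab^{j_{l}}. \]
The elements
\[ y^{i_{k}}=(ba)(xb^{-i_{k}}a^{-1}),\qquad x^{j_{0}}=(a^{-1}b^{-j_{0}}y)(ab) \]
lie in $\Sigma$, so $i_{k}>0$ and $j_{0}>0$. Put $\hat a=b^{-m}ab^{-m}$. Then
\begin{align*}
\hat a^{-1}b^{-1}\hat a&=b^{i_{0}+2m}\hat a\,b^{i_{1}+2m}\hat a\cdots\hat a\,b^{i_{k}},\\
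\hat a\,b^{-1}\hat a^{-1}&=b^{j_{0}}\hat a\,b^{j_{1}+2m}\hat a\cdots\hat a\,b^{j_{l}+2m}.
\end{align*}
For large $m$ all exponents are positive. If we repeat the first part of the proof with $\hat a$ in place of $a$, all generators of $Q$ are positive words in $\hat a$ and $b$.
\end{proof}

\section{Actions of amalgamated free products on the line}

From now on $(C,<)$ is a fixed non-trivial finitely generated left-ordered group. We construct two groups $K\supset C$ and $A\ni a$ acting on the line, and then study how to amalgamate them.

\subsection{Staircases and Schottky systems}

Let $\mH$ be the group of increasing homeomorphisms of $\R$ which commute with $T(t)=t+1$. With the topology of uniform convergence it is a Polish group. It acts on $S^{1}=\R/\Z$, and we write $\bar x$ for the image of $x$ in $S^{1}$. We call a subgroup of $\mH$ {\it proximal} if it can move every proper closed arc of $S^{1}$ into every non-empty open arc.

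For $\gamma_{n}\in\mH$ we write $\gamma_{n}\to[x,y]$ if $\gamma_{n}(t)\to y$ for all $t\in(x,x+1)$. The limit is a staircase function, and $[x+1,y+1]=[x,y]$. If $\gamma_{n}\to[x,y]$, then monotonicity gives the following rules.
\begin{description}
\item[S1] $g\gamma_{n}w^{-1}\to[w(x),g(y)]$ for all $g,w\in\mH$.
\item[S2] $\gamma_{n}^{-1}\to[y-1,x]$.
\item[S3] If $\gamma'_{n}\to[x',y']$ and $x<y'<x+1$, then $\gamma_{n}\gamma'_{n}\to[x',y]$.
\end{description}
For $E\subset\mH$, let $L(E)$ be the set of $(x,y)\in\R^{2}$ such that some sequence in $E$ converges to $[x,y]$.

\begin{lem}
\label{lem:stair}
Let $\Gamma\subset\mH$ be proximal, and let $\delta\in\Gamma$ satisfy $\xi+k<\delta(\xi)<\xi+k+1$ for some $\xi\in\R$ and $k\in\Z$. Let $Q$ be the semigroup and $N$ the group generated by the conjugates of $\delta$ in $\Gamma$. Then $L(N)=\R^{2}$. If $k=-1$, then $L(Q)$ contains all $(x,y)$ with $y<x$.
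\end{lem}
\begin{proof}
For any $x$, proximality gives $\gamma_{n}\in\Gamma$ and $m_{n}\in\Z$ with $T^{m_{n}}\gamma_{n}\to[\xi,x+1]$. By the rules above, $\gamma_{n}\delta\gamma_{n}^{-1}\to[x,x+k+1]$. So $L(Q)$ contains the line $y-x=k+1$. By {\bf S2}, $L(N)$ also contains the line $y-x=-k$.

Let $E$ be a semigroup. By {\bf S3}, if $L(E)$ contains the lines $y-x=i$ and $y-x=j$, then it contains the strip $i+j-1<y-x<i+j$. Hence $L(N)$ contains the strip $0<y-x<1$, and repeating the argument gives $L(N)=\R^{2}$. If $k=-1$, then $L(Q)$ contains the strip $-1<y-x<0$, and repeating gives the half-plane.
\end{proof}

A {\it Schottky system} is a finite family of triples $(\gamma_{i},X_{i},Y_{i})$ as follows. The $X_{i},Y_{i}\subset\R$ are non-degenerate compact intervals which project to pairwise disjoint proper arcs of $S^{1}$, and $\gamma_{i}\in\mH$ maps the closed interval between $X_{i}$ and $X_{i}+1$ onto $Y_{i}$. Let $H$ be the group generated by the $\gamma_{i}$. Let $D\subset S^{1}$ be the complement of the interiors of the arcs, and put $\Omega=H\cdot D$. We use the following standard consequences of the ping-pong argument.
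\begin{itemize}
\item $H$ is free on the $\gamma_{i}$. The translates of $D$ have disjoint interiors, $\Omega$ is open, and $H$ acts freely and properly discontinuously on $\Omega$.
\item If the $\gamma_{i}$ act on $S^{1}$ as elements of $\PSL$, then $\Omega$ is dense. Its complement is the closure of the set of fixed points of non-trivial elements of $H$.
\item Suppose that two systems have dense sets $\Omega$, and that $\psi\in\mH$ carries the intervals of the first to the corresponding intervals of the second. Then some $\varphi\in\mH$ conjugates each $\gamma_{i}$ to the corresponding $\gamma'_{i}$.
\end{itemize}
For the last statement, extend $\psi|_{D}$ equivariantly to $\Omega$. The result preserves the cyclic ordering and has dense domain and image, so it extends to $S^{1}$. Its lift which agrees with $\psi$ over $D$ is $\varphi$.

\subsection{The group $K$}

Let $K=C*\langle e\rangle$ with $\langle e\rangle\cong\Z$. Let $\mT$ be the tree with vertex set $V=K/C$ and an edge from $\kappa C$ to $\kappa eC$ for each $\kappa\in K$. A non-trivial element of $K$ fixes at most one vertex. The neighbours of the vertex $o=C$ are the $ce^{\pm1}C$ with $c\in C$. We order them linearly, first by {\it decreasing} $c$ and then by the exponent. This ordering is $C$-invariant, so $K$ transports it to the neighbours of every vertex.

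Attach a leaf to each vertex, and place it between the two ends of this linear ordering. Then $\mT$ becomes a planar tree, and the usual cyclic ordering of the leaves gives a $K$-invariant cyclic ordering of $V$. Each {\it half-tree}, that is, each component of $\mT$ minus an open edge, is an interval of $V$ without extreme points. There are two $K$-orbits of half-trees.

If $u\neq v$ are vertices, then infinitely many half-trees of each orbit hang from $u$ on each side of the geodesic from $u$ to $v$. So each of the two intervals between $u$ and $v$ contains half-trees of both orbits. In particular the cyclic ordering is dense. We may therefore regard $V$ as a dense subset of $S^{1}$, and the action of $K$ extends to $S^{1}$. We identify a half-tree with the open arc which it spans.

Choose $p\in\R$ with $\bar p=o$. Lift $C$ so that it fixes $p$, and lift $e$ arbitrarily. This makes $K$ a subgroup of $\mH$. It is proximal, because every proper closed arc lies in the closure of a half-tree and every non-empty open arc contains half-trees of both orbits. Each non-trivial element has a nowhere dense fixed set in $S^{1}$. By Lemma \ref{lem:stair}, $L(K)=\R^{2}$.

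Let $\ell(q)$ be the distance in $\mT$ from $o$ to a vertex $q$. A {\it branch} is a half-tree not containing $o$, and its {\it depth} is the minimum of $\ell$ on it. A point of $S^{1}$ is an {\it end} if it lies in branches of every depth. The branches of a given depth have open dense union, so the ends form a comeagre set. This set is $K$-invariant and contains no vertex. The branches containing an end form a basis of its neighbourhoods, since their intersection contains no vertex.

The branches of depth one lift to intervals $cJ_{\pm}\subset(p,p+1)$, $c\in C$, with dense union. If $c'<c$, then $cJ_{\pm}$ lie to the left of $c'J_{\pm}$. Hence every $C$-orbit in $(p,p+1)$ accumulates at both $p$ and $p+1$. As $C$ is finitely generated, its action on $(p,p+1)$ is cocompact. So there is a compact interval $I_{0}\subset(p,p+1)$ such that each point of $(p,p+1)$ is moved into $I_{0}$ by at least two elements of $C$.

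\begin{lem}
\label{lem:K}
Take a Schottky system in $K$, possibly empty, with $V\subset\Omega$. Let $\bar x_{1},\bar y_{1},\ldots,\bar x_{k},\bar y_{k}$ be distinct ends in the interior of $D$, and let $\kappa_{j,n}\in K$ satisfy $\kappa_{j,n}\to[x_{j},y_{j}]$. Let $X_{j}$ be a sufficiently small compact neighbourhood of $x_{j}$, and let $Y_{j,n}$ be the image under $\kappa_{j,n}$ of the closed interval between $X_{j}$ and $X_{j}+1$. Then, for large $n$, adding the triples $(\kappa_{j,n},X_{j},Y_{j,n})$ gives a Schottky system whose set $\Omega'$ contains $V$.
\end{lem}
\begin{proof}
Choose disjoint branches $U_{j}\ni\bar x_{j}$ and $U'_{j}\ni\bar y_{j}$ in the interior of $D$ which miss the orbit $H\cdot o$. Let $r$ bound their depths. Take $X_{j}$ with image in $U_{j}$. The intervals $Y_{j,n}$ shrink to $y_{j}$, so for large $n$ they project into $U'_{j}$ and we have a Schottky system. We drop the index $n$.

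Let $\eta\in H$, and let $q$ be a vertex in one of the chosen branches. The geodesic from $\eta^{-1}o$ to $q$ enters that branch through its root, so
\begin{equation}
\label{eq:1}
\ell(\eta q)\geq\ell(q)-r.
\end{equation}
By {\bf S2} we have $\kappa_{j}^{-1}o\to\bar x_{j}$. So for large $n$ the vertex $\kappa_{j}^{-1}o$ lies in $U_{j}$ and $\ell(\kappa_{j}^{-1}o)>3r$. If $q\notin U_{j}$, the geodesics from $o$ to $q$ and to $\kappa_{j}^{-1}o$ share at most $r$ edges. Thus, for large $n$,
\begin{equation}
\label{eq:2}
\ell(\kappa_{j}q)>\ell(q)+r\quad(q\notin U_{j}),\qquad
\ell(\kappa_{j}^{-1}q)>\ell(q)+r\quad(q\notin U'_{j}),
\end{equation}
the second inequality being symmetric to the first.

Call a vertex bad if it is not in $\Omega'$. The set of bad vertices is invariant under $H$ and the $\kappa_{j}$. Every vertex has an $H$-translate in $D$, and a bad vertex in $D$ lies in the interior of a new arc. Suppose that bad vertices exist, and choose a bad $q\in D$ with $\ell(q)$ minimal.

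Say that $q$ lies in the interior of the arc $Y_{j}$; the case of $X_{j}$ is symmetric. Then $q_{1}=\kappa_{j}^{-1}q$ lies outside the arc $X_{j}$. Write $q_{1}=\eta q_{2}$ with $\eta\in H$ and $q_{2}\in D$. The vertex $q_{2}$ is bad, so it lies in a new arc. If $\eta\neq1$, then $q_{1}\notin D$. If $\eta=1$, then $q_{1}$ lies in a new arc other than $X_{j}$. In both cases $q_{1}\notin U_{j}$. Now (\ref{eq:2}) and (\ref{eq:1}) give $\ell(q)>\ell(q_{1})+r\geq\ell(q_{2})$, a contradiction.
\end{proof}

We now fix a first Schottky system in $K$. Since the $C$-orbits accumulate at both ends of $(p,p+1)$, we can choose, working from left to right, lifts of ends
\[ p<y_{1}<y_{0}<x_{1}+1<x_{0}+1<p+1 \]
with the following properties. We have $y_{1}=c(y_{0})$ and $x_{0}=c'(x_{1})$ for some $c,c'\in C$, and each of $(y_{1},y_{0})$ and $(x_{1}+1,x_{0}+1)$ contains a $C$-translate of $I_{0}$. Take $d_{n}\in K$ with $d_{n}\to[x_{0},y_{0}]$. Then $cd_{n}c'\to[x_{1},y_{1}]$. By Lemma \ref{lem:K}, for large $n$ the elements
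\[ d=d_{n},\qquad h=cdc' \]
form a Schottky system with $V\subset\Omega$ and
\begin{equation}
\label{eq:pattern}
X_{h}<X_{d}<Y_{h}<Y_{d}<X_{h}+1.
\end{equation}
We take its intervals so small that $p$ lies between $X_{d}$ and $Y_{h}$, that $Y_{d}$ and $X_{h}+1$ lie in $(p,p+1)$, and that the four intervals avoid the two translates of $I_{0}$ modulo $\Z$.

\subsection{The group $A$}

\begin{lem}
\label{lem:A}
There are lifts $a,f\in\mH$ of hyperbolic elements of $\PSL$ and an integer $M>0$ with the following properties.
\begin{enumerate}
\item $a^{M}$ and $f$ form a Schottky system with $X_{f}<X_{a}<Y_{f}<Y_{a}<X_{f}+1$. Let $f^{-}<a^{-}<f^{+}<a^{+}$ be the fixed points in these four intervals.
\item For all $x\in[f^{-},a^{-}]$ and $y\in[f^{+},a^{+}]$, some sequence of positive words in $a$ and $f$ converges to $[x,y]$.
\item The group $A=\langle a,f\rangle$ is free of rank two, acts faithfully on $S^{1}$, and is proximal.
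\end{enumerate}
\end{lem}
\begin{proof}
Start with a Schottky pair of lifts of hyperbolic elements with the ordering in (1). Let $a$ be an $M$-th root of the first element, where $M$ is so large that
\begin{equation}
\label{eq:cover}
a(f^{+})<f(a^{+}),\qquad a^{-1}(f^{-})<f^{-1}(a^{-}).
\end{equation}
These conditions and (1) are open in $f$. For fixed $a$, a non-trivial word in $a$ and $f$ is an analytic function of $f\in\PSL$. It is not identically $1$, since $a$ belongs to some Schottky pair. So after perturbing $f$ we may assume that $a$ and $f$ freely generate a free subgroup of $\PSL$.

Let $J^{+}$ be an open interval slightly larger than $[f^{+},a^{+}]$. Both $a$ and $f$ map its closure into $J^{+}$, so they uniformly contract its hyperbolic metric. By (\ref{eq:cover}), the images of $[f^{+},a^{+}]$ under $a$ and $f$ cover $[f^{+},a^{+}]$. Hence there are positive words $u_{n}$ such that $u_{n}(J^{+})$ shrinks to $y$. In the same way, for an open interval $J^{-}$ slightly larger than $[f^{-},a^{-}]$, there are positive words $v_{n}$ such that $v_{n}^{-1}(J^{-})$ shrinks to $x$. Some power $a^{N}$ maps the interval between $J^{-}$ and $J^{-}+1$ into $J^{+}$. Then $u_{n}a^{N}v_{n}\to[x,y]$, which proves (2).

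By (2) the limit set of $A$ contains an arc, so it is $S^{1}$. A non-elementary subgroup of $\PSL$ with full limit set is proximal.
\end{proof}

By Lemma \ref{lem:stair}, $L(N)=\R^{2}$ for every non-trivial normal subgroup $N$ of $A$.

\subsection{Gluings}

Let $H\subset A$ be generated by a Schottky system, and let $\theta:H\to K$ be a homomorphism. Put
\[ \Phi(\theta)=\{\varphi\in\mH\mid\varphi\eta\varphi^{-1}=\theta(\eta)\text{ for all }\eta\in H\}. \]
For $\varphi\in\Phi(\theta)$, the complement of $\varphi(\Omega)$ is the closure of the set of fixed points of non-trivial elements of $\theta(H)$. So $\varphi(\Omega)$ does not depend on $\varphi$.

\begin{defn}
We call $\theta$ a {\it gluing} if $\Phi(\theta)\neq\emptyset$, if $V\subset\varphi(\Omega)$, and if $H$ contains $a^{M}$ and $f$, with $\theta(a^{M})=d$ and $\theta(f)=h$. We write $G_{\theta}=A*_{H}K$ for the resulting amalgamated free product.
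\end{defn}

By (\ref{eq:pattern}) and Lemma \ref{lem:A} (1), there is a gluing $\theta_{0}$ with $H=\langle a^{M},f\rangle$. If a gluing $\theta'$ extends $\theta$, then $G_{\theta'}$ is a quotient of $G_{\theta}$.

Each $\varphi\in\Phi(\theta)$ defines an action of $G_{\theta}$ on $\R$, in which $K$ acts as before and $\alpha\in A$ acts as $\varphi\alpha\varphi^{-1}$. Once $\varphi$ is chosen we always use this action. We then identify $H$ with $\theta(H)$, and write $D$ and $\Omega$ for their images under $\varphi$. Let $\Sigma\subset G_{\theta}$ be the semigroup generated by $CaC$. The following facts hold for every $\theta$ and $\varphi$.
\begin{description}
\item[G1] $C\cap H=\{1\}$ and $a\notin H$.
\item[G2] $p<a(p)<p+1$, and every element of $\Sigma$ moves $p$ to the right.
\item[G3] There are open intervals $I^{-}\subset(p-1,p)$ and $I^{+}\subset(p,p+1)$ with $I^{-}\times I^{+}\subset L(A\cap\Sigma)$. Each of $I^{-}+1$ and $I^{+}$ contains a $C$-translate of $I_{0}$.
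\end{description}

Indeed, $H$ acts freely on $\Omega$, which contains $o$. Also $a\in H$ would give $H=A$, which is impossible as $A$ is proximal. This proves {\bf G1}.

Composing $\varphi$ with a power of $T$ does not change the action. So we may assume that $\varphi$ sends $f^{-},a^{-},f^{+},a^{+}$ to the fixed points $h^{-},d^{-},h^{+},d^{+}$ in $X_{h},X_{d},Y_{h},Y_{d}$. As $d^{-}<p<d^{+}<p+1$, we get $p<a(p)<p+1$. Every element of $CaC$ therefore maps $[p,\infty)$ into $(p,\infty)$, which proves {\bf G2}. Finally $f=ca^{M}c'$ in $G_{\theta}$, so all positive words in $a$ and $f$ lie in $\Sigma$. By Lemma \ref{lem:A} (2), {\bf G3} holds with $I^{\pm}=(h^{\pm},d^{\pm})$.

We call $\varphi\in\Phi(\theta)$ {\it generic} if $g(o)$ is an end for every $g\in G_{\theta}\setminus K$.

\begin{lem}
\label{lem:generic}
Every gluing has a generic $\varphi$. For such $\varphi$, the stabilizer of $o$ in $G_{\theta}$ is $C$, and every non-trivial element of $G_{\theta}$ has a nowhere dense fixed set in $S^{1}$.
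\end{lem}
\begin{proof}
The set $\Phi(\theta)$ is closed in $\mH$, so it is a Baire space. It suffices to fix $g\notin K$ and a closed nowhere dense set $Z\subset S^{1}$, and to show that the open condition $g(o)\notin Z$ is dense. Write
\[ g=\kappa_{k}\alpha_{k}\cdots\kappa_{1}\alpha_{1}\kappa_{0} \]
with $k\geq1$, $\alpha_{i}\in A\setminus H$ and $\kappa_{i}\in K$, where $\kappa_{i}\notin H$ for $0<i<k$. Put $z_{1}=\kappa_{0}(o)$, $z_{2}=\alpha_{1}(z_{1})$, $z_{3}=\kappa_{1}(z_{2})$, and so on up to $z_{2k}$. By successive small perturbations of $\varphi$ we arrange that $z_{1},\ldots,z_{j}$ lie in $\Omega$ and in distinct $H$-orbits. This holds for $j=1$, since $z_{1}\in V$.

Suppose that it holds for $j$. Choose an arc $U\subset\Omega$ around $z_{j}$ whose $H$-translates are disjoint and miss $z_{1},\ldots,z_{j-1}$. A homeomorphism supported in $U$ extends equivariantly to some $\psi\in\mH$ commuting with $H$, and then $\psi\varphi\in\Phi(\theta)$. Only finitely many translates of $U$ exceed a given length. So $\psi$ can be taken close to the identity while $\psi^{\pm1}$ sends $z_{j}$ to any prescribed nearby point. Replacing $\varphi$ by $\psi\varphi$ replaces each $\alpha\in A$ by $\psi\alpha\psi^{-1}$, and does not change $z_{1},\ldots,z_{j-1}$.

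If $j<2k$ is even, then $z_{j}$ becomes $z=\psi(z_{j})$ and $z_{j+1}$ becomes $\gamma(z)$, where $\gamma=\kappa_{j/2}$. If $j$ is odd, then $z_{j}$ is unchanged and $z_{j+1}$ becomes $\psi\gamma(z)$, where $z=\psi^{-1}(z_{j})$ and $\gamma=\alpha_{(j+1)/2}$. In both cases it is enough that $\gamma(z)$ lies in $\Omega$ and outside the $H$-orbits of $z_{1},\ldots,z_{j-1},z$. This holds for a comeagre set of $z$, because $\gamma\notin H$ and non-trivial elements of $A$ and of $K$ have nowhere dense fixed sets. At the last step $j=2k$ we choose $z$ with $\kappa_{k}(z)\notin Z$.

Now let $\varphi$ be generic. As $o$ is not an end, its stabilizer is $C$. So the stabilizer of every vertex lies in $K$. An element fixing an arc fixes infinitely many vertices, and hence is trivial.
\end{proof}

Finitely many points of $\R$ are {\it in general position} if their images are ends, lie in translates of the interior of $D$, and belong to distinct $H$-orbits.

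\begin{lem}
\label{lem:glue}
Let $\theta$ be a gluing, let $\varphi\in\Phi(\theta)$, and let $x_{1},y_{1},\ldots,x_{k},y_{k}$ be in general position. Suppose that both $\alpha_{j,n}\in A$ and $\kappa_{j,n}\in K$ converge to $[x_{j},y_{j}]$. Then for large $n$ there is a gluing $\theta'$ extending $\theta$ with $\theta'(\alpha_{j,n})=\kappa_{j,n}$ for all $j$.
\end{lem}
\begin{proof}
Multiply $\alpha_{j,n}$ and $\kappa_{j,n}$ on both sides by the same elements of $H$. By {\bf S1} we may thus assume that all $\bar x_{j},\bar y_{j}$ lie in the interior of $D$. Enlarge the system of $H$ by the $\kappa_{j,n}$ as in Lemma \ref{lem:K}. Enlarge it also by the $\alpha_{j,n}$, using the same intervals $X_{j}$.

For large $n$ both are Schottky systems, and their sets $\Omega'$ are dense. For the first this holds because $\Omega'$ contains $V$, and for the second because $A$ is conjugate to a group of lifts of elements of $\PSL$. The intervals of the two systems differ only near the points $y_{j}$, so an element of $\mH$ carries one family to the other. Hence the systems are conjugate in $\mH$, and this gives $\theta'$.
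\end{proof}

An element $g\in G_{\theta}\setminus A$ can be written as
\begin{equation}
\label{eq:nf}
g=g_{2k}\cdots g_{1}g_{0},
\end{equation}
where $g_{j}\in A$ for even $j$, $g_{j}\in K$ for odd $j$, and $g_{j}\notin H$ for $0<j<2k$. The number $|g|=k\geq1$ depends only on $g$. The next lemma is our main tool.

\begin{lem}
\label{lem:chain}
Let $\theta$ be a gluing with a generic $\varphi$, and let $g,w\in G_{\theta}\setminus A$ satisfy $|g|=|w|$. The following holds for a comeagre set of $(x,y)\in\R^{2}$. If $u_{n},v_{n}\in A$ satisfy
\[ u_{n}\to[x,y],\qquad v_{n}\to[w(x),g(y)], \]
then for large $n$ there is a gluing $\theta'$ extending $\theta$ such that
\[ v_{n}=g\,u_{n}w^{-1}\quad\text{in } G_{\theta'}. \]
Moreover, $m$ such relations can be imposed at once, for a comeagre set of parameters in $\R^{2m}$.
\end{lem}
\begin{proof}
Write $g$ and $w$ in the form (\ref{eq:nf}), and put
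\[ x_{j}=w_{j-1}\cdots w_{0}(x),\qquad y_{j}=g_{j-1}\cdots g_{0}(y)\qquad(1\leq j\leq2k). \]
These points are in general position for a comeagre set of $(x,y)$. Indeed, if $\bar y_{j}=\eta\bar y_{i}$ with $i<j$ and $\eta\in H$, then $\bar y_{i}$ is fixed by the non-trivial element $\eta^{-1}g_{j-1}\cdots g_{i}$. By Lemma \ref{lem:generic} this is a meagre condition, and the same applies to the $x_{j}$. The condition $\bar x_{i}\in H\bar y_{j}$ defines a countable union of graphs of homeomorphisms. The remaining requirements are clearly comeagre.

We define sequences $\alpha_{j}\in A$ and $\kappa_{j}\in K$ converging to $[x_{j},y_{j}]$, omitting the index $n$. Put
\[ \alpha_{1}=g_{0}u_{n}w_{0}^{-1},\qquad\alpha_{2k}=g_{2k}^{-1}v_{n}w_{2k}. \]
For odd $j$, choose $\kappa_{j}\to[x_{j},y_{j}]$ using $L(K)=\R^{2}$, and put $\kappa_{j+1}=g_{j}\kappa_{j}w_{j}^{-1}$. For even $j$ with $0<j<2k$, choose $\alpha_{j}\to[x_{j},y_{j}]$ using $L(A)=\R^{2}$, and put $\alpha_{j+1}=g_{j}\alpha_{j}w_{j}^{-1}$. By {\bf S1}, all these sequences have the required limits.

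Lemma \ref{lem:glue} gives $\theta'$ such that $\alpha_{j}=\kappa_{j}$ in $G_{\theta'}$ for all $j$. Then $\alpha_{j+1}=g_{j}\alpha_{j}w_{j}^{-1}$ for $0<j<2k$, and so $v_{n}=gu_{n}w^{-1}$. For several relations, choose all the points in general position together and apply Lemma \ref{lem:glue} once.
\end{proof}

\section{Isolated and Dehornoy-like orderings on simple groups}

\subsection{Construction of orderings}

\begin{thm}
\label{thm:main}
Let $C$ be a non-trivial finitely generated group with a positive cone $C_{+}$. There are continuum many pairwise non-isomorphic groups $G\supset C$ with the following properties.
\begin{enumerate}
\item $G$ is simple.
\item $G$ is a Dehornoy-like extension of $C$.
\item If $C_{+}$ is finitely generated, then so is the positive cone $C_{+}\cup\Sigma$ of $G$. If $C\cong\Z$, this cone is generated by two elements.
\item $G$ is an amalgamated product of a free group of rank two and $C*\Z$ over a free subgroup.
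\end{enumerate}
\end{thm}

Take $C=B_{n}$ with the Dubrovina--Dubrovin cone, and apply Proposition \ref{prop:ext} to both this cone and the Dehornoy ordering. We obtain the following.

\begin{cor}
\label{cor:main}
For every $n\geq2$ there are continuum many pairwise non-isomorphic simple groups $G$ with the following properties.
\begin{enumerate}
\item $G$ has a Dehornoy-like ordering defined by $n$ elements. It contains $B_{n}$, with the Dehornoy ordering, as a convex subgroup.
\item $G$ has an isolated ordering with a finitely generated positive cone.
\item If $n=2$, this cone is generated by two elements, and $G$ is an amalgamated product of two free groups of rank two.
\end{enumerate}
\end{cor}

These groups have infinitely many left orderings, since a left-orderable group with only finitely many is solvable (see \cite{dnr}).

The group $G$ will be a direct limit of groups $G_{\theta}$. The analogue of Dehornoy's acyclicity property is already contained in {\bf G2}. The first lemma provides the comparison property.

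\begin{lem}
\label{lem:comparison}
Let $\theta$ be a gluing with a generic $\varphi$, and let $F\subset G_{\theta}$ be a finite set of elements which move $p$ to the right. Then there is a gluing $\theta'$ extending $\theta$ such that the image of $F$ in $G_{\theta'}$ lies in $\Sigma$.
\end{lem}
\begin{proof}
We describe one relation for each $g\in F$. The last statement of Lemma \ref{lem:chain} imposes them all at once.

The $C$-orbits in $(p-1,p)$ accumulate at $p$, and $g^{-1}(p)<p$. So there are $y\in I^{-}$ and $c\in C$ with $gc(y)>p$ and $gc(y)\notin p+\Z$.

We claim that $m^{-1}gc(y)\in(p,p+1)$ for some $m\in\Sigma\cup C$. Indeed, a point of $(p+i,p+i+1)$ can be moved by $C$ into $(p+i,a(p)+i)$, and then by $a^{-1}$ into $(p+i-1,p+i)$. Repeating this proves the claim.

By {\bf G3}, two different elements of $C$ move $m^{-1}gc(y)$ into $I^{+}$. Since $C\cap A=C\cap H=\{1\}$ in $G_{\theta}$, we can multiply $m$ on the right by an element of $C$ so that $g'=m^{-1}gc$ satisfies
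\[ g'(y)\in I^{+},\qquad g'\notin A. \]
It suffices to arrange that $g'\in\Sigma$, because $g=mg'c^{-1}$.

Let $k=|g'|$ and choose $x\in I^{+}-1$. We construct
\[ w=c_{k}ac_{k-1}\cdots ac_{1},\qquad c_{i}\in C\setminus\{1\}, \]
with $w(x)\in I^{-}$. For $i<k$, choose $c_{i}\neq1$ which moves the current point into $(p-1,a^{-1}(p))$, so that $a$ keeps it in $(p-1,p)$. Then choose $c_{k}\neq1$ which moves it into $I^{-}$, using {\bf G3}. We have $w\in\Sigma\cup C$, and $|w|=k$ by {\bf G1}.

The conditions
\[ (y,x+1)\in I^{-}\times I^{+},\qquad(w(x),g'(y))\in I^{-}\times I^{+} \]
are open. So we may assume that $(x,y)$ lies in the comeagre set of Lemma \ref{lem:chain}. By {\bf G3} there are $t_{n},v_{n}\in A\cap\Sigma$ with $t_{n}\to[y,x+1]$ and $v_{n}\to[w(x),g'(y)]$. By {\bf S2}, $t_{n}^{-1}\to[x,y]$. Lemma \ref{lem:chain} imposes the relation $v_{n}=g't_{n}^{-1}w^{-1}$, that is,
\[ g'=v_{n}\,w\,t_{n}\in\Sigma. \qedhere \]
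\end{proof}

The second lemma provides simplicity.

\begin{lem}
\label{lem:simple}
Let $\theta$ be a gluing and let $1\neq g\in G_{\theta}$. Then there is a gluing $\theta'$ extending $\theta$ such that the normal closure of $g$ in $G_{\theta'}$ contains $a$ and $C$.
\end{lem}
\begin{proof}
First we arrange that the normal closure of $g$ contains an element $\delta\in A\setminus\{1\}$. If $g\in A$, take $\delta=g$. Otherwise choose a generic $\varphi$ and apply Lemma \ref{lem:chain} with $w=g$, taking $y$ with $g(\bar y)\neq\bar y$. The sequences $u_{n}$ and $v_{n}$ have different limits, so $\delta=u_{n}^{-1}v_{n}\neq1$ for large $n$. The relation $v_{n}=gu_{n}g^{-1}$ puts $\delta$ in the normal closure of $g$.

Now let $N$ be the normal closure of $\delta$ in $A$, and choose a generic $\varphi$ for the current gluing. Let $s$ be either $a$ or a member of a finite generating set of $C$. Choose $c\in C\setminus\{1,s^{-1}\}$. Then $|sc|=|c|=1$. Since $L(N)=\R^{2}$, Lemma \ref{lem:chain} imposes, for all these $s$ at once, relations
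\[ v_{n}=sc\,u_{n}c^{-1}\qquad\text{with } u_{n},v_{n}\in N. \]
Modulo the normal closure of $\delta$, these relations say that $s=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We construct a sequence of gluings $\theta_{0},\theta_{1},\theta_{2},\ldots$, each extending the previous one.

If $C_{+}$ is not finitely generated, put $\theta_{1}=\theta_{0}$. Otherwise let $S$ be a finite generating set of $C_{+}$, and choose a generic $\varphi$ for $\theta_{0}$. The points $a^{\pm1}(o)$ are ends, so they lie in branches of depth one. Hence there is $\hat a\in CaC$ such that both $\hat a(p)$ and $\hat a^{-1}(p)+1$ lie in $J_{+}\cup J_{-}$. For $s\in S$, the element $s^{-1}$ moves $J_{+}$ and $J_{-}$ to the right. So
\begin{equation}
\label{eq:F}
\hat a^{-1}s^{-1}\hat a\quad\text{and}\quad\hat a\,s^{-1}\hat a^{-1}\qquad(s\in S)
\end{equation}
move $p$ to the right. By Lemma \ref{lem:comparison} we choose $\theta_{1}$ so that they lie in $\Sigma$.

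Enumerate $A*K=\{g_{1},g_{2},\ldots\}$. We obtain $\theta_{i+1}$ from $\theta_{i}$ by two extensions. First choose a generic $\varphi$. If $g_{i}\notin C$ in $G_{\theta_{i}}$, then $g_{i}(p)\neq p$ by Lemma \ref{lem:generic}, and we use Lemma \ref{lem:comparison} to put $g_{i}$ or $g_{i}^{-1}$ in $\Sigma$. Second, if $g_{i}$ is non-trivial in the resulting group, we apply Lemma \ref{lem:simple} to it.

Let $G$ be the direct limit of the $G_{\theta_{i}}$. It is the amalgamated product of $A$ and $K$ over the union of the groups $H$. This proves (4), and shows that $A$ and $C$ embed in $G$.

By construction $G=\Sigma\cup C\cup\Sigma^{-1}$. By {\bf G2}, $\Sigma\cap C$ is empty in every $G_{\theta_{i}}$, and hence in $G$. As $\Sigma$ is a semigroup, $\Sigma\cap\Sigma^{-1}$ is empty too. This proves (2). In particular $G$ is generated by $C$ and $a$. The normal closure of any non-trivial element contains $C$ and $a$, so (1) holds. Statement (3) follows from (\ref{eq:F}) and Proposition \ref{prop:fg}.

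To obtain continuum many groups, we add a binary choice at each stage. Apply Lemma \ref{lem:chain} with $g=w=c\in C\setminus\{1\}$, and with a sequence $v_{n}$ whose terms are distinct. The shifted sequence $v_{n+1}$ has the same limit. So for large $n$ we may impose either $cu_{n}c^{-1}=v_{n}$ or $cu_{n}c^{-1}=v_{n+1}$. As $A$ embeds in $G$, the two relations cannot hold together. Thus different sequences of choices give different quotients of the finitely generated group $A*K$. A countable group is a quotient of $A*K$ in at most countably many ways, so we get continuum many isomorphism classes.
\end{proof}

\subsection{Dynamics of the Dehornoy-like ordering}

If $G$ is a Dehornoy-like extension of $C$, then $G/C$ is ordered by setting $gC<g'C$ when $g^{-1}g'\in\Sigma$. We show that this ordered set can be made to account for all actions of $G$ on the line. Actions are by increasing homeomorphisms.

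A {\it root} of $z$ is an element with a positive power equal to $z$. The hypothesis of the next theorem holds for $\Z$ and for the groups $G_{m,n}$. It also holds for $B_{n}$ with $n\geq3$, which is generated by the roots $\sigma_{1}\cdots\sigma_{n-1}$ and $\sigma_{1}^{2}\sigma_{2}\cdots\sigma_{n-1}$ of the full twist. So the theorem applies to Corollary \ref{cor:main}.

\begin{thm}
\label{thm:rigid}
Assume that $C$ is generated by roots of a single element $z$. Then the groups in Theorem \ref{thm:main} can be chosen with the following further property. Every action of $G$ on $\R$ without global fixed points has an orbit which is isomorphic, as an ordered $G$-set, to $G/C$ or to its reverse. In particular, $G$ has only one such action up to semiconjugacy and change of orientation.
\end{thm}
\begin{proof}
In any action on the line, a fixed point of $z$ is fixed by all its roots, and hence by $C$. So $z$ has no fixed point in $(p,p+1)$. Let $b$ be the one of $z^{\pm1}$ with $t-1<b(t)<t$ for $t\notin p+\Z$. Let $Q$ denote the semigroup generated by the conjugates of $b$, in $G_{\theta}$ or in $G$. Fix $g_{0}\in A$ with $g_{0}(t)<t-4$ for all $t$. It exists because $L(A)=\R^{2}$, and the inequality does not depend on $\varphi$. We add steps to the construction so that
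\begin{equation}
\label{eq:Q}
g_{0}b^{-N}\in Q\quad\text{for all }N\geq1.
\end{equation}

By Lemma \ref{lem:stair}, $L(K\cap Q)$ contains all $(x,y)$ with $y<x$. Choose $x,y$ in general position with $x-1<y<x$. By Lemma \ref{lem:glue}, we can identify an element of $K\cap Q$ with an element $\delta\in A$ close to $[x,y]$. Then $\xi-1<\delta(\xi)<\xi$ for some $\xi$ slightly larger than $x$, and the existence of such a point is invariant under conjugation in $\mH$. By Lemma \ref{lem:stair}, for all later gluings, $L(A\cap Q)$ contains all $(x,y)$ with $y<x$.

At the $N$-th later stage, choose a generic $\varphi$ and put $g=g_{0}b^{-N}$. Then $|g|=|b|=1$. Choose $(x,y)$ in the comeagre set of Lemma \ref{lem:chain}, with $y-2<x<y-1$. We have $x+1<y$, and
\[ g(y)<y-3<x-1<b(x). \]
So there are $t_{n},v_{n}\in A\cap Q$ with $t_{n}\to[y,x+1]$ and $v_{n}\to[b(x),g(y)]$. Lemma \ref{lem:chain}, applied with $u_{n}=t_{n}^{-1}$ and $w=b$, imposes $g=v_{n}bt_{n}\in Q$. This gives (\ref{eq:Q}).

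Now let $G$ act on $\R$ without global fixed points. Suppose that $b$ has no fixed point. After changing the orientation we may assume that $b(t)<t$ for all $t$. Then every element of $Q$ moves every point to the left. By (\ref{eq:Q}), $g_{0}(t)<b^{N}(t)$ for all $N$. This is impossible, since $b^{N}(t)\to-\infty$.

So $b$, and hence $C$, fixes a point $t$. Since $t$ is not a global fixed point, $a(t)\neq t$. After changing the orientation we may assume that $a(t)>t$. Then every element of $\Sigma$ moves $t$ to the right. As $G=\Sigma\sqcup C\sqcup\Sigma^{-1}$, the map $gC\mapsto g(t)$ is an order-preserving bijection from $G/C$ onto the orbit of $t$. This orbit is unbounded in both directions, so it determines the action up to semiconjugacy.
\end{proof}

\begin{ques}
Our construction imposes infinitely many relations, one stage after another. {\em Is there a finitely presented simple group with an isolated left ordering?}
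\end{ques}

\end{document}
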